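\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lozenge$}}{\end{proof}}
\newcommand{\bc}{\mathsf{bc}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Biclique covers of grids, tori and cylinders]{The biclique covering number of higher-dimensional grids, tori and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give exact formulas for the biclique covering number of grids of every dimension, and of all two-dimensional tori and cylinders.
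\end{abstract}

\maketitle

\section{Introduction}

Complete bipartite subgraphs of a graph $G$ are called \emph{bicliques}. A \emph{cover} of $G$ is a family of bicliques whose union contains every edge, and the least size of a cover is the \emph{biclique covering number} $\bc(G)$. For a bipartite graph this is the Boolean rank of the biadjacency matrix, a basic measure in communication complexity (see the survey~\cite{Parnas}).

The parameter is $\mathsf{NP}$-hard to compute~\cite{GJ}, and even to approximate within a factor $|V(G)|^{1-\eps}$~\cite{CHHK}. Exact values are rare. Classical examples are complete graphs (see~\cite{FH}) and complete bipartite graphs minus a perfect matching~\cite{dCGP}. Guo, Huynh and Macchia~\cite{GHM} added the two-dimensional grids to this list. Write $P_n$ and $C_n$ for the path and the cycle on $n$ vertices, and $\cp$ for the Cartesian product. They proved that $\bc(P_p\cp P_q)=\lfloor pq/2\rfloor$ for $p\le q$, unless $p$ is even and $q-1=k(p-1)+2\ell$ with integers $0\le \ell<k$, in which case the value is smaller by one.

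We extend their theorem to every Cartesian product of paths and cycles that is bipartite or has two factors. First, the exceptional case occurs in no other dimension.

\begin{thm}\label{thm:grid}
For all $d\ge3$ and $n_1,\dots,n_d\ge2$,
\[
\bc(P_{n_1}\cp\cdots\cp P_{n_d})=\Big\lfloor\frac{n_1\cdots n_d}{2}\Big\rfloor .
\]
More generally, $\bc(G)=\lfloor |V(G)|/2\rfloor$ for every bipartite product $G$ of paths and cycles that is not isomorphic to a two-dimensional grid.
\end{thm}

When an odd cycle is present, the answer depends on how well $q/p$ can be approximated by fractions with prescribed parities.

\begin{thm}\label{thm:torus}
For all $p,q\ge3$ different from $4$,
\[
\bc(C_p\cp C_q)=\frac{pq}{2}+\frac14\min\,\max\big\{|A+B|-D,\ |A-B|+D\big\},
\]
where $A=aq-bp$, $B=a'q-b'p$, $D=ab'+a'b$, and the minimum is over all integers with $a\equiv a'\equiv p$ and $b\equiv b'\equiv q\pmod 2$. It is attained with $|a|,|a'|\le p$ and $|b|,|b'|\le q$. Moreover, $\bc(C_4\cp C_q)$ equals $2q$ for even $q$ and $2q+1$ for odd $q$.
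\end{thm}

\begin{thm}\label{thm:cyl}
Let $p\ge3$ and $q\ge2$. If $p$ is even, then $\bc(C_p\cp P_q)=pq/2$. If $p$ is odd, then
\[
\bc(C_p\cp P_q)=\Big\lceil \frac{pq}{2}+\frac12\min\,\max\big\{k(i-1),\ |kq-ip|-ki\big\}\Big\rceil ,
\]
where the minimum is over all odd $k\ge1$ and all integers $i\ge0$.
\end{thm}

For example, $\bc(C_p\cp C_p)=\lceil p^2/2\rceil$ for all $p\ge 3$. In contrast with grids, the correction term is unbounded in general: for tori whose sides are consecutive Fibonacci numbers it has order $p^{2/3}$ (Corollary~\ref{cor:fib}).

We do not determine $\bc$ for non-bipartite products with three or more factors. Stars alone are not always optimal there. The graph $C_3\cp C_3\cp C_3$ needs $18$ stars, but deleting the $14$ vertices of $\Z_3^3$ with an odd number of non-zero coordinates leaves only three $4$-cycles to cover.

Our proof of Theorem~\ref{thm:grid} perturbs the nested cycles used in~\cite{GHM}, regarded as a dual solution of the fractional covering problem (see Watts~\cite{Watts}). From~\cite{GHM} we also take the normalization of covers along the boundary, and our constructions generalize the diagonal chains of $4$-cycles found there. For Theorems~\ref{thm:torus} and~\ref{thm:cyl} we pass to periodic coverings of the plane by $2\times2$ blocks. Such coverings were studied by McEliece and Taylor~\cite{MT} for periods parallel to the sides of the blocks (see also~\cite{BGZ}); ours are diagonal. The lower bounds are in the spirit of Schrijver's correspondence between graphs on the torus and integer norms~\cite{Schrijver}, but do not use it.

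\section{Main results}

In a product of paths and cycles, two vertices have at most two common neighbours, so every biclique is a star or a $4$-cycle. If no factor is $C_4$, then every $4$-cycle is a \emph{square}, that is, a product of two edges. We always assume that a star in a cover contains all edges at its centre. If $G$ is bipartite, the stars centred in the smaller colour class show that $\bc(G)\le\lfloor |V(G)|/2\rfloor$.

\subsection{Grids}
A \emph{weighting} of $G$ is a map $f\colon E(G)\to[0,\frac12]$ under which every biclique has weight at most $1$. The \emph{slack} of a vertex is $1$ minus the weight of its star. The \emph{defect} of $f$ is the total slack, which is $|V(G)|-2f(E(G))$. Since $\bc(G)\ge f(E(G))$, a weighting of defect less than $2$ proves that $\bc(G)\ge\lfloor |V(G)|/2\rfloor$.

Consider a grid with vertex set $[n_1]\times\dots\times[n_d]$, where $n_1,n_2\ge3$. Its \emph{rims} are the outer cycles of the copies of $P_{n_1}\cp P_{n_2}$, and deleting their vertices leaves a smaller grid, the \emph{core}. Any weighting of the core extends to a weighting of the whole grid with the same defect: put $\frac12$ on the rims and $0$ on the remaining edges. Indeed, a square not contained in the core then has at most two edges of positive weight. Weight $\frac12$ on all edges of a path has defect $1$, so $P_3\cp P_n$ also has a weighting of defect $1$ for $n\ge3$.

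For $n\ge2$, call $P_2\cp P_n$ a \emph{ladder} and $C_4\cp P_n$ a \emph{tube}. Their \emph{layers} are the $n$ copies of $P_2$ or $C_4$.

\begin{lem}\label{lem:ladder}
Every ladder and every tube has a weighting of defect $2$ in which the vertices of the first two layers have positive slack, and the edges spanned by these vertices have weight less than $\frac12$.
\end{lem}

\begin{proof}
Give weight $r_j$ to the edges in layer $j$, and $(1-r_j-r_{j+1})/2$ to the edges between layers $j$ and $j+1$. For a ladder take $r_1=\frac14$ and $r_j=0$ otherwise. For a tube take $r_1=r_n=\frac14$ and $r_j=\frac1{12}$ otherwise. Every square has weight at most $1$, and the end layers have positive slack. In an inner layer $j$ the slack is $(r_{j-1}+r_{j+1})/2$ for a ladder and $(r_{j-1}+r_{j+1})/2-r_j$ for a tube. This is non-negative, and positive if $j=2$. The total weights are $n-1$ and $2n-1$, respectively.
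\end{proof}

\begin{lem}\label{lem:weights}
Let $d\ge3$ and $n_1\ge\dots\ge n_d\ge2$. If $G=P_{n_1}\cp\cdots\cp P_{n_d}$ is not a tube, then it has a weighting of defect less than $2$.
\end{lem}

\begin{proof}
Suppose first that $n_{d-1}=2$. Then $d\ge4$, and $V(G)$ is partitioned into copies of $H\cp C_4$, where $H=P_{n_1}\cp P_{n_2}$. Put $\frac14$ on the copies of $H$, put $(4-\deg_H z)/8$ on the edges of each $C_4$ lying over $z\in V(H)$, and put $0$ elsewhere. No weight exceeds $\frac14$, and the defect is $0$.

Next let $G=P_3\cp P_3\cp P_3\cp P_2$. In both copies of $P_3\cp P_3\cp P_3$, put $\frac13$ on the edges at the eight corners and $\frac16$ on all other edges. Between the copies, put $\frac16$ on the six edges joining face centres and $0$ on the rest. This is again a weighting of defect $0$.

For the remaining grids we have $n_{d-1}\ge3$, and we use induction on $|V(G)|$. We are done if the core has a weighting of defect less than $2$. So we may assume that the core is a tube, or a two-dimensional grid not of the form $P_3\cp P_n$ with $n\ge3$. In the latter case $n_2=3$, so at most one side of the core exceeds $3$, and the core is a ladder. If $n_1=3$, then $n_{d-1}\ge 3$ forces the core to be $P_3\cp P_2$, and this case was treated above. Hence $n_1\ge4$.

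Let $o=(2,2,1,1,\dots,1)$ and $o'=(2,2,2,1,\dots,1)$. Weight the core as in Lemma~\ref{lem:ladder}, with $o$ in the first layer, and extend the weighting to $G$. Let $\mathcal Q$ be the set of corner squares of copies of $P_{n_1}\cp P_{n_2}$ that contain $o$ or $o'$. There are two of them if $n_2\ge4$ and four if $n_2=3$. Each has two rim edges, which meet at its \emph{tip}. For a small $\eps>0$, lower these rim edges by $\eps$, raise the other edges of the squares in $\mathcal Q$ from $0$ to $\eps$, and raise each edge joining two tips from $0$ to $2\eps$. The total weight changes by $(-4+4+2)\eps$ or by $(-8+6+4)\eps$, so the defect drops below $2$.

The only stars that gain weight are those at $o$ and $o'$, which had slack. The squares in $\mathcal Q$ keep their weight, and so do the squares containing two tips and two rim edges. Any other square through a raised edge had weight less than $1$. Indeed, either it had at most one edge of positive weight, or its only such edges were a rim edge and a core edge at $o$ or $o'$ in one of the first two directions. Thus we still have a weighting.
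\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
If some factor is a cycle other than $C_4$, then weight $\frac12$ on its copies has defect $0$. Since $C_4=P_2\cp P_2$, by Lemma~\ref{lem:weights} only the tube $C_4\cp P_n$ remains. It has $8n-4$ edges, so a cover of size at most $2n-1$ would partition them into $4$-cycles and copies of $K_{1,4}$. Each vertex of the first layer has degree $3$, so it would be a leaf of a $K_{1,4}$ centred in the second layer. These four stars are not edge-disjoint.
\end{proof}

\subsection{Tori}
Draw the infinite grid with its vertices at the points $(u,v)\in\Z^2$, and put
\[
x=u+v,\qquad y=u-v .
\]
In this subsection we use the coordinates $(x,y)$. The integer points are now the centres of the stars and squares, and the midpoints of the edges are the centres of the unit \emph{cells}. The star or square with centre $z$ consists of the four edges whose cells form the \emph{block} $z+[-1,1]^2$.

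Let $\Lambda\subseteq\Z^2$ be a lattice of finite index $n$, and let $m(\Lambda)$ be the least number of blocks whose $\Lambda$-translates cover the plane. Covers of $C_p\cp C_q$ by stars and squares correspond to the lattice with basis $(q,-q),(p,p)$. We determine $m(\Lambda)$ for every $\Lambda$.

For linear forms $\phi,\psi$ on the plane, write $[\phi,\psi]=n\det(\phi,\psi)$, so that $[x,y]=n$. This is the determinant of their values on a positively oriented basis of $\Lambda$. Call $(\phi,\psi)$ \emph{admissible} if $\phi-x$ and $\psi-y$ take even integer values on $\Lambda$. For such a pair define the integers $A=[\phi,y]$, $B=[x,\psi]$, $D=[\psi,\phi]$ and
\begin{equation}\label{eq:W}
W=\max_{\sigma,\tau=\pm1}(\sigma A+\tau B-\sigma\tau D)=\max\{|A+B|-D,\ |A-B|+D\}.
\end{equation}
Thus $n+W=\max_{\sigma,\tau}[x+\sigma\phi,y+\tau\psi]$ and $W\ge\max\{|A|,|B|,|D|\}$. We shall prove that $4m(\Lambda)=n+\min W$.

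Our coverings are built from rectangles with even sides. A \emph{pattern} consists of an orientation-preserving linear map $\pi$ with $\pi\Lambda\subseteq\Z^2$ and a map $(X,Y)\colon\Z^2\to\Z^2$ such that
\[
X(a,b)\equiv b,\quad Y(a,b)\equiv a\pmod 2,\qquad (X,Y)(z+\pi\lambda)=(X,Y)(z)+\lambda\quad(\lambda\in\Lambda).
\]
Its \emph{widths} $w$, \emph{heights} $h$ and \emph{shifts} $s,t$ are the following functions on $\Gamma=\Z^2/\pi\Lambda$:
\begin{align*}
w(a,b)&=X(a+1,b)-X(a,b), & s(a,b)&=X(a,b)-X(a,b-1),\\
h(a,b)&=Y(a,b+1)-Y(a,b), & t(a,b)&=Y(a,b)-Y(a-1,b).
\end{align*}
Widths and heights are even, and shifts are odd. Let $R(a,b)$ and $K(a,b)$ be the axis-parallel rectangles with one corner at $(X,Y)(a,b)$ and the opposite corner displaced by $(w,h)$ and by $(-s,-t)$, respectively.

\begin{lem}\label{lem:pattern}
Every pattern satisfies $\sum_\Gamma wh=n+\sum_\Gamma st$. If $wh\ge0$ everywhere, then the rectangles $R$ split into $\frac14(n+\sum_\Gamma st)$ blocks modulo $\Lambda$, and they cover every cell outside the rectangles $K$ with $st<0$.
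\end{lem}

\begin{proof}
Consider the locally finite sum $\sum_{\Z^2}\big(\sgn(wh)1_R-\sgn(st)1_K\big)$. The value $X(a,b)$ determines one vertical side of each of $R(a-1,b)$, $K(a,b+1)$, $R(a,b)$ and $K(a,b)$. With the orientations given by the signs, these sides form the closed walk
\[
Y(a-1,b)\to Y(a-1,b+1)\to Y(a,b+1)\to Y(a,b)\to Y(a-1,b)
\]
on a vertical line, so they cancel. The horizontal sides cancel in the same way. Hence the sum takes the same value on all cells, namely $\frac1n\sum_\Gamma(wh-st)$. By the same cancellation, this number does not change when a $\pi\Lambda$-periodic real function is added to $X$ or $Y$. We may therefore compute it for $(X,Y)=\pi^{-1}$, and we obtain $|\Gamma|/(n\det\pi)=1$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:torusupper}
$4m(\Lambda)\le n+\min W$, where the minimum is over all admissible pairs.
\end{lem}

\begin{proof}
Choose an admissible pair for which $(W,|D|,|A|+|B|)$ is lexicographically least. If $\phi(\Lambda)=j\Z$ with $j\ge2$, replace $\phi$ by $\phi/j$ when $j$ is odd and by $0$ when $j$ is even. This preserves admissibility and minimality, as $W$ is a convex and even function of $\phi$. So we may assume that each of $\phi,\psi$ is zero or \emph{primitive}, meaning that it maps $\Lambda$ onto $\Z$. After negating $\phi$ if necessary, $D\ge0$.

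\smallskip\noindent\emph{Case $D=0$.}
There is a basis $\lambda,\nu$ of $\Lambda$ with $\det(\lambda,\nu)=n$ and $\phi(\lambda)=\psi(\lambda)=0$. Put $\ell(z)=\det(\lambda,z)$, and choose signs $\sigma,\tau$ so that $\ell$ is non-negative at $(\sigma\phi(\nu),0)$ and at $(0,\tau\psi(\nu))$. Both $\lambda$ and $\nu'=\nu+(\sigma\phi(\nu),\tau\psi(\nu))$ lie in $2\Z^2$, and $\ell(\nu')=[x+\sigma\phi,y+\tau\psi]\le n+W$.

Let $H$ be the union of the blocks with centres $z\in2\Z^2$ such that $\ell(z)<0$. By the choice of signs, $H+\nu\subseteq H+\nu'$. Every cell can be translated by a multiple of $\nu$ so that it lies in $H+\nu$ but not in $H$. It then lies in a block with centre $z\in2\Z^2$ and $0\le\ell(z)<\ell(\nu')$. Modulo $\lambda$ there are $\ell(\nu')/4$ such blocks, as required.

\smallskip
From now on $D\ge1$, and we take $\pi=(-\psi,-\phi)$. Then $|\Gamma|=D$, and by primitivity each of $(1,0)$ and $(0,1)$ generates $\Gamma$. The lattice vector $\pi^{-1}(0,D)$ has $x$-coordinate $B$, and $\pi^{-1}(D,0)$ has $y$-coordinate $A$. In particular, $A\equiv B\equiv D\pmod2$. Any odd-valued functions $s,t$ on $\Gamma$ with
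\begin{equation}\label{eq:sums}
\textstyle\sum_\Gamma s=B,\qquad \sum_\Gamma t=A
\end{equation}
are the shifts of a pattern: set $X(0,0)=Y(0,0)=0$, define $X(0,b)$ and $Y(a,0)$ by summing shifts, and extend using $\Lambda$.

\smallskip\noindent\emph{Case $D=1$.}
Here $(w,A),(B,h)$ is a basis of $\Lambda$, so $n=wh-AB$. Also $W=|A|+|B|-\sgn(AB)$. Replacing $\phi$ by $\phi\pm2\psi$ changes $A$ by $\mp2h$ and fixes $B$ and $D$. By minimality, $|A|\le|h|$ unless $h=0$. Similarly $|B|\le|w|$ unless $w=0$. Since $n>0$, it follows that $wh\ge0$.

If $AB<0$, apply Lemma~\ref{lem:pattern} and cover $K(0,0)$ by $(|A|+1)(|B|+1)/4$ further blocks. This gives $(n+W)/4$ blocks in all.

If $AB>0$, then $wh>0$, and $|A|<|h|$ and $|B|<|w|$ by parity. For one of the vectors $\lambda=(w,A)\pm(B,h)$, the rectangle $R=R(0,0)$ meets $R+\lambda$ in a $|B|\times|A|$ rectangle at a corner of $R$. Delete the $(|B|-1)\times(|A|-1)$ rectangle at that corner. The translates of what remains still cover the plane, because for each cell $c\subseteq R$, the last of $c,c-\lambda,c-2\lambda,\dots$ that lies in $R$ has not been deleted. What remains splits into blocks and has area $wh-(|A|-1)(|B|-1)=n+W$.

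\smallskip\noindent\emph{Case $D\ge2$.}
We first find odd shifts satisfying~\eqref{eq:sums} with $st>0$ everywhere and $\sum st=W$. This numerical task is symmetric under exchanging $A,B$ and under negating both, so suppose $A\ge|B|$. If $B\ge D$, let the pairs $(s,t)$ be $(1,A-D+1)$, $(B-D+1,1)$ and $D-2$ copies of $(1,1)$. Then $\sum st=A+B-D=W$. If $B<D$, start with $j=\max\{1,(B+D)/2\}<D$ copies of $(1,1)$ and $D-j$ copies of $(-1,-1)$. Both sums equal $2j-D\in[B,A]$, so we obtain~\eqref{eq:sums} by raising $t$ in one positive pair and lowering $s$ in one negative pair. All pairs satisfy $st=t-s+1$, so $\sum st=A-B+D=W$.

We claim that the widths of the resulting pattern are all positive or all negative. Choose $\lambda\in\Lambda$ with $\pi\lambda=(1,-r)$ and $0<r<D$. Then
\[
w(a,b)=x(\lambda)+s(a,b+1)+\dots+s(a,b+r).
\]
If the claim fails, then $0$ is a convex combination of widths. So there is $\theta\colon\Gamma\to[0,1]$ with $\sum\theta=r$ and $x(\lambda)+\sum\theta s=0$. Put $\eta=1-2\theta$, and replace $\psi$ by $\psi+\frac2n\det(\lambda,\cdot)$. The new pair is admissible, and its parameters are
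\[
\textstyle A'=A=\sum t,\qquad B'=B+2x(\lambda)=\sum\eta s,\qquad D'=D-2r=\sum\eta .
\]
As $s,t$ are non-zero integers of the same sign and $|\eta|\le1$, we have $(s-\sigma)(t-\tau\eta)\ge0$ for all signs $\sigma,\tau$. Summing over $\Gamma$ gives $\sigma A'+\tau B'-\sigma\tau D'\le\sum st=W$. Since $|D'|<D$, this contradicts minimality.

By symmetry the heights also have a common sign. As $\sum wh=n+W>0$, we have $wh>0$ everywhere, and Lemma~\ref{lem:pattern} gives the covering.
\end{proof}

We now prove the converse.

\begin{lem}\label{lem:toruslower}
Some admissible pair satisfies $4m(\Lambda)\ge n+W$ and $|[x,\phi]|,|[y,\psi]|\le2m(\Lambda)$.
\end{lem}

\begin{proof}
Take a periodic covering with $m=m(\Lambda)$ blocks modulo $\Lambda$. Form the Delaunay subdivision of the set of centres, and triangulate its faces periodically by diagonals. An open disc containing no centre has radius at most $\sqrt2$. So every edge has length less than $3$, and the integers $x$ and $y$ change by at most $2$ along it. By Euler's formula there are $2m$ triangles modulo $\Lambda$.

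Each triangle has zero or two sides along which $x$ changes parity. If there are two, join their midpoints. This produces disjoint closed curves on the torus $\mathbb R^2/\Lambda$, the \emph{$x$-curves}. Orient them arbitrarily and lift them to the plane. Define a function $\Phi\equiv x\pmod2$ on the centres by letting it increase by $1$ along each edge that crosses an $x$-curve from left to right, and stay constant along edges that cross none. This is consistent around every triangle. Define $\Psi\equiv y\pmod 2$ from the \emph{$y$-curves} in the same way. The increments are periodic, so $\Phi$ and $\Psi$ differ by periodic functions from linear forms $\phi$ and $\psi$, and $(\phi,\psi)$ is admissible.

The four functions $x\pm\Phi$ and $y\pm\Psi$ take even values and change by at most $3$ along an edge. Hence they change by at most $2$. Any two of them therefore map each triangle to a triangle inside a $2\times2$ box, which has area at most $2$. By Green's formula, the signed areas of the $2m$ images add up to the bracket of the corresponding linear forms. Thus $[x+\sigma\phi,y+\tau\psi]$, $|[x+\phi,x-\phi]|$ and $|[y+\psi,y-\psi]|$ are all at most $4m$.
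\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $\Lambda$ have basis $(q,-q),(p,p)$, so that $n=2pq$. Denote the values of $\phi$ on this basis by $-b,a$ and those of $\psi$ by $b',a'$. Then $A,B,D$ and the parity conditions are as in the statement, and the formula follows from Lemmas~\ref{lem:torusupper} and~\ref{lem:toruslower}. The torus is $3$-colourable, so $m=m(\Lambda)\le2pq/3$. The pair in Lemma~\ref{lem:toruslower} satisfies $|aq+bp|\le2m$ and $|aq-bp|\le 4m-2pq$. Hence $|a|\le p$ and $|b|\le q$, and likewise for $a',b'$.

Now let $p=4$. For even $q$, Theorem~\ref{thm:grid} applies, so let $q$ be odd. The $2q$ squares $[u,u+1]\times[v,v+1]$ with $u+v$ even and $0\le v<q$, together with the copy of $C_4$ at $v=0$, form a cover. A smaller cover would partition the $8q$ edges into $2q$ bicliques with four edges each. It cannot use a copy of the factor $C_4$, since all four vertices of the next copy would then be centres of stars. So it consists of stars and squares, and Lemma~\ref{lem:toruslower} gives an admissible pair with $A=B=D=0$. But $A=B=0$ implies $D=2bb'p/q$, and $b,b'$ are odd. This is a contradiction.
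\end{proof}

\begin{cor}\label{cor:fib}
If $p=F_r$ and $q=F_{r+1}$ are Fibonacci numbers, then $\bc(C_p\cp C_q)=pq/2+\Theta(p^{2/3})$.
\end{cor}

\begin{proof}
Take $a=a'=F_j$ and $b=b'=F_{j+1}$, where $j\equiv r\pmod3$ and $j=r/3+O(1)$. Then $|A|=|B|=F_{r-j}$, so $W=O(p^{2/3})$. Conversely, suppose $W<p$. Since $p,q$ are not both even, $|A|,|B|<p$ forces $ab>0$, $a'b'>0$ and $|b'|\ge|a'|$. Hence $0<|aa'|\le|D|<p$. The continued fraction of $q/p$ has bounded partial quotients, so $|aA|$ and $|a'B|$ are $\Omega(p)$. Therefore $W^3\ge|ABD|=\Omega(p^2)$.
\end{proof}

\subsection{Cylinders}
In the next two lemmas $p$ is odd and $q\ge3$. We draw $C_p\cp P_q$ in the strip $0\le v\le q-1$, with $u$ taken modulo $p$. Repeated reflection in the two boundary lines folds the plane onto the strip, and takes stars to stars and squares to squares. Hence we may also use blocks centred outside the strip. Put
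\[
E(k,i)=\max\{k(i-1),\ |kq-ip|-ki\},
\]
which is non-negative for $k\ge1$ and $i\ge0$.

\begin{lem}\label{lem:cylupper}
$\bc(C_p\cp P_q)\le\lceil(pq+\min E)/2\rceil$, where the minimum is over odd $k\ge1$ and $i\ge0$.
\end{lem}

\begin{proof}
Choose $(k,i)$ minimizing $E$, with $k$ as small as possible.

\smallskip\noindent\emph{Case $|kq-ip|\ge k(2i-1)$.}
We stretch a checkerboard. Let $\sigma$ be the sign of $kq-ip$, and put $p'=p+\sigma k$ and $q'=q-\sigma i$. Then $p'$ is even and $p'q'=pq+E(k,i)$. The case assumption gives $q>i$ if $\sigma=1$, and $p>2k$ if $\sigma=-1$. So $q'$, $\alpha=p/p'$ and $\beta=2-\alpha$ are positive. Let $\gamma=\max\{0,1-\alpha\}$. In the coordinates $(u,v)$, take the closed unit $\ell_1$-balls centred at
\[
(\alpha a,\ \gamma+\beta b)\qquad(a,b\in\Z,\ 0\le b<q',\ a+b\text{ even}).
\]
There are $p'q'/2$ of them modulo $p$. Since $\alpha+\beta=2$, two balls at opposite corners of an $\alpha\times\beta$ rectangle cover it. If $\gamma>0$, each row of balls also covers all points within distance $\gamma$ of its central line. Hence the balls cover the strip from height $0$ to height
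\[
2\gamma+\beta(q'-1)=q-1+\frac{|kq-ip|-k(2i-1)}{p'}\ge q-1 .
\]
After a generic horizontal translation, the edge midpoints in each ball are exactly those of one block. This gives the required cover.

\smallskip\noindent\emph{Case $|kq-ip|<k(2i-1)$.}
Now $i\ge1$ and $E(k,i)=k(i-1)$. Let $\delta=0$ if $q+i$ is odd and $\delta=1$ otherwise. We need a cover of size $(pq+k(i-1)+\delta)/2$.

\begin{clm}\label{clm:minimal}
$\gcd(k,i)=1$ and $p\ge2k$.
\end{clm}

\begin{subproof}
If $g=\gcd(k,i)>1$, then $i\ge g\ge3$, so $(2i-1)/g\le i-1$ and $E(k/g,i/g)\le k(i-1)$. This contradicts the choice of $k$. If $p<2k$, then $k\ge3$ and $3\le q<ip/k+2i-1<4i-1$, so $i\ge2$. An integer $j$ nearest to $q/p$ satisfies $j-1\le q/3-\frac12\le3(i-1)$ and $|q-jp|\le p/2<k$. Thus $E(1,j)\le k(i-1)$, again a contradiction.
\end{subproof}

Put $\xi=ip/k-q$. As $|\xi|<2i-1$, there is an even integer $S$ with $|S|\le2i-2$ and $|\xi-S|\le1$.

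\begin{clm}\label{clm:sequences}
There are strictly increasing integer sequences $(L_b)_{b\in\Z}$ and $(T_b)_{b\in\Z}$ with $L_b\equiv b\pmod2$, $L_{b+k}=L_b+p$ and $T_{b+k}=T_b+p$, such that
\[
s_b=L_{b+i}-T_b-q-S\quad\text{and}\quad t_b=T_{b+i}-L_b-q-S
\]
always lie in $\{\pm1\}$, and differ for exactly $\delta$ residues $b$ modulo $k$.
\end{clm}

\begin{subproof}
Using Claim~\ref{clm:minimal}, define a $k$-periodic sequence by $d_{ji}=(-1)^j\delta$ for $1\le j\le k$. For a real number $c$, let $M_b$ be the element of $b+d_b/2+2\Z$ such that $\rho_b=M_b-bp/k-c$ lies in $[-1,1)$. Choose $c$ so that $\rho_0=(\xi-S)/2$, and put $L_b=M_b-d_b/2$ and $T_b=M_b+d_b/2$. Consecutive differences in both sequences are odd and exceed $p/k-3\ge-1$, so they are positive. Moreover, $s_b$ and $t_b$ are odd, and
\[
t_b-s_b=d_b+d_{b+i},\qquad \tfrac12(s_b+t_b)=\xi-S+\rho_{b+i}-\rho_b\in(-3,3).
\]
Hence $s_b=t_b=\pm1$, except when $\delta=1$ and $k$ divides $b$. In that case $t_b-s_b=-2$, and the even number $\frac12(s_b+t_b)=\rho_0+\rho_i$ must be $0$. So $(s_b,t_b)=(1,-1)$.
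\end{subproof}

We now build a pattern, working in the coordinates $(x,y)$. Say that $(a,b)\in\Z^2$ is in \emph{row} $a-b$. Choose signs $e_r$ for $r\in\{0,\dots,2i\}\setminus\{i\}$ such that $e_0=e_{2i}=1$ and the others add up to $S$. Prescribe the shifts $s=t=e_r$ in row $r\ne i$, and the shifts $s_b,t_b$ at $(b+i,b)$. Together with $X(a,a)=Y(a,a)=L_a$, this defines $(X,Y)$ in rows $0,\dots,2i$ with the required parities. By the definition of $s_b$ and $t_b$,
\[
(X,Y)(a+i,a-i)=(T_a+q-1,\ T_a-q+1).
\]
So rows $0$ and $2i$ are mapped into the lines $v=0$ and $v=q-1$. Extend $(X,Y)$ to $\Z^2$ so that reflections in these rows correspond to reflections in these lines. We obtain a pattern for the lattice $\Lambda$ generated by $(p,p)$ and $(2q-2,2-2q)$, where $\pi$ sends these vectors to $(k,k)$ and $(2i,-2i)$. Here $n=4p(q-1)$, $|\Gamma|=4ki$ and $\sum st=4ki-4\delta$.

From $(a,b)$ to $(a+1,b+1)$, each of $X$ and $Y$ increases by a consecutive difference of $L$ or $T$, hence by at least $1$. All shifts are $\pm1$, so all widths and heights are non-negative. By Lemma~\ref{lem:pattern} we get $p(q-1)+ki-\delta$ blocks modulo $\Lambda$. They cover every cell, except possibly one cell and its mirror image when $\delta=1$.

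Reflection in $v=0$ pairs up these blocks, apart from those on the diagonals of the rectangles $R$ in rows $0$ and $2i$. These rectangles have both sides equal to $L_{a+1}-L_a-1$, or both equal to $T_{a+1}-T_a-1$. So each of the two rows contributes $(p-k)/2$ unpaired blocks. Fold the plane onto the strip, and add one biclique if $\delta=1$. The resulting cover has size at most
\[
\tfrac12\big(p(q-1)+ki-\delta+p-k\big)+\delta=\tfrac12\big(pq+k(i-1)+\delta\big).\qedhere
\]
\end{proof}

For the converse we adapt the proof of Lemma~\ref{lem:toruslower} to a surface with boundary.

\begin{lem}\label{lem:cyllower}
$2\,\bc(C_p\cp P_q)\ge pq+E(k,i)$ for some odd $k\ge1$ and some $i\ge0$.
\end{lem}

\begin{proof}
Points and areas now refer to the coordinates $(u,v)$. Take a cover of minimum size $m$ with as few stars centred on the boundary as possible. As in~\cite{GHM}, if such a star shared a boundary edge with another member, we could replace it by the square containing its other two edges. So every boundary edge is covered exactly once.

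Reflecting the cover repeatedly gives a periodic covering of the plane. Along each boundary line, join the centres of consecutive members covering its edges. Up to symmetry, the resulting segments have ends
\[
(0,0),(2,0),\qquad\text{or}\qquad (0,0),(\tfrac32,\tfrac12),\qquad\text{or}\qquad(-\tfrac12,\tfrac12),(\tfrac12,\tfrac12).
\]
They are chords of circles centred at $(1,0)$, $(\frac56,0)$ and $(0,0)$, respectively. A block centred strictly inside one of these circles would cover a boundary edge a second time. So each segment is a side or diagonal of a Delaunay face, and we can choose the triangulation in the proof of Lemma~\ref{lem:toruslower} to contain them all. Since $q\ge3$, the segments form two disjoint paths. Modulo $p$, they bound a triangulated annulus whose vertices are the $m$ centres of the cover. If there are $m_\partial$ segments, it has $2m-m_\partial$ triangles.

On the boundary of the annulus, let $\theta=1$ at centres of squares and $\theta=0$ at centres of stars. Direct each segment $PQ$ from left to right. Along it, $(x,y)$ changes by $(2-\theta_P,2-\theta_Q)$ at the bottom and by $(2-\theta_Q,2-\theta_P)$ at the top. Thus each boundary square accounts for one end of an $x$-curve and one end of a $y$-curve, and the non-closed curves define two perfect matchings on the boundary squares. Their union is bipartite. Orient these curves from the first colour class to the second, orient the closed curves arbitrarily, and define $\Phi$ and $\Psi$ on the lifted annulus as before.

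This choice gives each boundary square a sign $\eps$ with the following property, where $\eps=0$ at stars. Along $PQ$, the pair $(\Phi,\Psi)$ changes by $(\eps_P,\eps_Q)$ at the bottom and by $(\eps_Q,\eps_P)$ at the top. Put $U=(\Phi+\Psi)/2$ and $V=(\Phi-\Psi)/2$. Then $U$ changes by $(\eps_P+\eps_Q)/2$ along every segment. Since $V-v$ is integral, after adding an even constant to $\Phi$ we have
\[
V=\eps/2\ \text{ at the top},\qquad V=i-\eps/2\ \text{ at the bottom},
\]
for some integer $i$. In particular, $V$ is periodic. Over one period $U$ increases by $k$, the sum of $\eps$ along either boundary. Each boundary has an odd number of squares because $p$ is odd, so $k$ is odd. Negating $\Phi$ and $\Psi$ negates $\eps$, $k$ and $i$.

\begin{clm}\label{clm:first}
$2m\ge pq+|kq-ip|-ki$.
\end{clm}

\begin{subproof}
Consider the map $(u+U,v+V)$, which is $(x+\Phi,y+\Psi)$ in the other coordinates. As in Lemma~\ref{lem:toruslower}, the image of each triangle has area at most $1$, since areas are now halved. Let $\nu=(\theta-\eps)/2\in\{0,1\}$. The image of a boundary vertex has height $i+\nu$ at the bottom and $q-1-\nu$ at the top. The image of a segment $PQ$ advances horizontally by $l=2-\nu_P-\nu_Q\in\{0,1,2\}$. Summing over the segments of both boundaries, we have $\sum l=2(p+k)$, and Green's formula gives
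\[
2m-m_\partial\ge(p+k)(q-1-i)-\sum\tfrac12\,l(2-l).
\]
As $1-\frac12l(2-l)\ge\frac12l$ for $l\in\{0,1,2\}$, we get $2m\ge(p+k)(q-i)$. Negating $\Phi$ and $\Psi$ gives $2m\ge(p-k)(q+i)$.
\end{subproof}

We may assume $k\ge1$. If $i\le0$, then Claim~\ref{clm:first} gives $2m\ge pq+q=pq+E(1,0)$. So it remains to prove the following.

\begin{clm}
If $i\ge1$, then $2m\ge pq+k(i-1)$.
\end{clm}

\begin{subproof}
Let $\mu$ be the continuous function with $\mu(0)=0$ that has slope $-1$ on $[\frac14,i-\frac14]$ and slope $1$ elsewhere. It satisfies $\mu(i-z)=1-i-\mu(z)$. For each directed edge $PQ$ of the triangulation, put
\[
\omega(PQ)=\mu\Big(\frac{V_P+V_Q}{2}\Big)(U_Q-U_P),
\]
and let $\omega(\Delta)$ be the clockwise sum of $\omega$ around a triangle $\Delta$. We show that
\begin{equation}\label{eq:triangle}
\operatorname{area}(\Delta)+\omega(\Delta)\le1 .
\end{equation}
The area is always at most $1$, and $\omega(\Delta)=0$ if $(\Phi,\Psi)$ takes the same value at two vertices of $\Delta$. Otherwise its values are three corners of a unit square. Then $(x,y)$ takes three different values modulo $2$, so the determinant of two sides of $\Delta$ in the coordinates $(x,y)$ is odd. Hence $\operatorname{area}(\Delta)\le\frac34$. The values of $(U,V)$ are three of four points of the form $(U_0\pm\frac12,V_0)$ and $(U_0,V_0\pm\frac12)$. So $|\omega(\Delta)|$ equals $|\mu(V_0\pm\frac14)-\mu(V_0)|$ or $\frac12|\mu(V_0+\frac14)-\mu(V_0-\frac14)|$, and is at most $\frac14$. This proves~\eqref{eq:triangle}.

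Let $J$ be the number of segments joining a star to a square. A segment with $j=\theta_P+\theta_Q$ has horizontal length $2-j/2$, and its mean distance from the boundary line is $j/4$. These lengths add up to $2p$. Therefore
\[
m_\partial+\sum_\Delta\operatorname{area}(\Delta)=p(q-1)+\sum\Big(1-\frac j4\Big(2-\frac j2\Big)\Big)=pq-\sum\frac{j(2-j)}8=pq-\frac J8 .
\]
In $\sum_\Delta\omega(\Delta)$ the interior edges cancel. Write $e=\eps_P+\eps_Q$. A top segment contributes $\frac e2\mu(\frac e4)$, and a bottom segment contributes $-\frac e2\mu(i-\frac e4)=\frac e2(i-1)+\frac e2\mu(\frac e4)$. The quantity $\frac e2\mu(\frac e4)$ equals $\frac18$ for $e=\pm1$, and is non-negative for $e\in\{0,\pm2\}$. Hence $\sum_\Delta\omega(\Delta)\ge k(i-1)+J/8$. The claim follows by summing~\eqref{eq:triangle} over the $2m-m_\partial$ triangles.
\end{subproof}

The two claims prove the lemma.
\end{proof}

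\begin{proof}[Proof of Theorem~\ref{thm:cyl}]
For even $p$, apply Theorem~\ref{thm:grid}. For odd $p$ and $q\ge3$, combine Lemmas~\ref{lem:cylupper} and~\ref{lem:cyllower}. Finally, let $p$ be odd and $q=2$. The $p$ squares form a cover, and weight $\frac12$ on the two copies of $C_p$ shows that it is optimal. This agrees with the formula, since $E(p,1)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGZ}
I.~I. Bogdanov, O.~Grigoryan and M.~Zhukovskii, \emph{Covering three-tori with cubes}, Australas. J. Combin. \textbf{95} (2026), 33--48.

\bibitem{dCGP}
D.~de Caen, D.~A. Gregory and N.~J. Pullman, \emph{The Boolean rank of zero-one matrices}, Proc. Third Caribbean Conference on Combinatorics and Computing, 1981, 169--173.

\bibitem{CHHK}
P.~Chalermsook, S.~Heydrich, E.~Holm and A.~Karrenbauer, \emph{Nearly tight approximability results for minimum biclique cover and partition}, Algorithms -- ESA 2014, Springer, 2014, 235--246.

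\bibitem{FH}
P.~C. Fishburn and P.~L. Hammer, \emph{Bipartite dimensions and bipartite degrees of graphs}, Discrete Math. \textbf{160} (1996), 127--148.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem{GHM}
K.~Guo, T.~Huynh and M.~Macchia, \emph{The biclique covering number of grids}, Electron. J. Combin. \textbf{26} (2019), no.~4, P4.27.

\bibitem{MT}
R.~J. McEliece and H.~Taylor, \emph{Covering tori with squares}, J. Combin. Theory Ser. A \textbf{14} (1973), 119--124.

\bibitem{Parnas}
M.~Parnas, \emph{Mathematical and computational perspectives on the Boolean and binary rank and their relation to the real rank}, arXiv:2601.13900, 2026.

\bibitem{Schrijver}
A.~Schrijver, \emph{Graphs on the torus and geometry of numbers}, J. Combin. Theory Ser. B \textbf{58} (1993), 147--158.

\bibitem{Watts}
V.~L. Watts, \emph{Fractional biclique covers and partitions of graphs}, Electron. J. Combin. \textbf{13} (2006), R74.

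\end{thebibliography}

\end{document}
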